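\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,graphicx}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\mult}{mult}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\freeprod}{\mathop{\scalebox{1.7}{\raisebox{-0.1ex}{$\ast$}}}}

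\title{Rigid involutions of $\PP^3$ without the Sarkisov program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zikas's theorem that $\Cr_3(\CC)$ has a split surjection onto an uncountable free product of groups of order two, which is non-trivial on involutions of degree $19$. Relations between Sarkisov links and the classification of divisorial contractions are replaced by one inequality between degrees of linear systems. The free product structure of $\Cr_3(\CC)$ and its non-standard automorphisms follow as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homomorphisms and free product structure}
Let $\Cr_n(\CC)$ be the group of birational self-maps of $\PP^n_\CC$. It is not simple, by \cite{CL} for $n=2$ and by \cite{BLZ} for $n\ge3$; further quotients for $n=3$ were found in \cite{BY}. Zikas \cite{Zik} made the three-dimensional result effective by means of involutions of the form
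\[
\xymatrix@R=.25cm{
X \ar@{..>}[rr]\ar[dd] \ar[rd] && X\ar[dd] \ar[ld]\\
& Z\\
\PP^3 \ar@{-->}[rr]_{\chi_C} && \PP^3.
}
\]
Here $X$ is the blowup of a smooth curve $C$, its anticanonical model $Z$ is a double cover of $\PP^3$ branched along a sextic, and $\chi_C$ exchanges the two sheets. We call $C$ \emph{admissible} when the sextic has only nodes (Definition~\ref{admissible}), and we write $I$ for the set of admissible curves up to projective equivalence. Our purpose is to give a simpler proof of the main theorem of \cite{Zik}.

\begin{introtheorem}\label{thm1}
There is a homomorphism
\[
\psi\colon \Cr_3(\CC)\to \freeprod_I \ZZ/2\ZZ
\]
with the following properties.
\begin{enumerate}
\item The set $I$ is uncountable. It contains the class of a general member of each of the four families of \cite{Zik}, whose genus and degree are $(2,8)$, $(6,9)$, $(10,10)$ and $(14,11)$.
\item The kernel of $\psi$ contains $\PGL_4(\CC)$.
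\item For each admissible $C$, the element $\psi(\chi_C)$ generates the factor indexed by $C$. For uncountably many classes, $\chi_C$ has degree $19$.
\end{enumerate}
The map $\psi$ has a section, so that $\Cr_3(\CC)\cong\ker\psi\rtimes\freeprod_I\ZZ/2\ZZ$.
\end{introtheorem}

Choose a curve $C_i$ in each class $i\in I$. Let $J\subset I$ consist of the classes of curves with trivial stabiliser in $\PGL_4(\CC)$. The same argument gives the second theorem of \cite{Zik}.

\begin{introtheorem}\label{thm2}
The set $J$ is uncountable, and there is a subgroup $G\supset\PGL_4(\CC)$ such that
\[
\Cr_3(\CC)=G\ast\Big(\freeprod_J\langle\chi_{C_j}\rangle\Big).
\]
\end{introtheorem}

The proofs in \cite{Zik} rest on three deep results: generation by Sarkisov links \cite{Cor95,HM}, the description of all relations between links \cite{BLZ}, and the classification of divisorial contractions to smooth points \cite{Kaw}. We use none of them, and we run no minimal model program. Apart from textbook material, the construction of $\psi$ needs only the classical $4n^2$-inequality.

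The method is as follows. Each translate of $X$ by a Cremona transformation defines a \emph{wall} $w$ among the mobile linear systems on $\PP^3$: a system lies on $w$ if its class on that model is a multiple of $-K_X$. The wall carries the system $A_w=|-K_X|$ and a degree function $\deg_w$ with positive integer values. A Noether--Fano argument shows that
\[
w'\text{ separates }A_w\text{ from }Q\quad\Longrightarrow\quad\deg_{w'}Q<\deg_wQ.
\]
It follows formally that the walls are arranged like the edges of a tree. The element $\psi(\varphi)$ then records the walls crossed between the system of planes and its image under $\varphi$.

Several ideas are borrowed. The involutions appear in \cite{BL}, and the insight that the equality $(-K_X)^3=2$ makes them rigid is due to Zikas, following the treatment of Bertini involutions by Lamy and Zimmermann \cite{LZ}. Proposition~\ref{rigid} is the exclusion of maximal singularities on a sextic double solid. This is due to Iskovskikh \cite{Isk} in the smooth case and to Cheltsov and Park \cite{CP} in the factorial nodal case. Our solids are not factorial, so we give a full proof, in the style of \cite{Puk}. Sarkisov links are viewed as wall crossings in \cite{HM}. Reading a homomorphism off the hyperplanes crossed by a path is standard in geometric group theory, and it is applied to Cremona groups, with different hyperplanes, in \cite{GLU}. Our contribution is the inequality above and its use in place of a presentation by links.

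\subsection{Automorphisms of $\Cr_3(\CC)$}
A field automorphism $\tau$ of $\CC$ acts on the coefficients of birational maps, and so gives an automorphism $b_\tau$ of $\Cr_3(\CC)$. As in \cite{Zik}, permuting the factors in Theorem~\ref{thm2} produces automorphisms of another kind.

\begin{introtheorem}\label{thm3}
For each $m\in\{2,3,\dots,\infty\}$, uncountably many automorphisms of $\Cr_3(\CC)$ of order $m$ lie outside the group generated by inner and field automorphisms.
\end{introtheorem}

\subsection{Scope}
The split surjection, with uncountably many involutions of degree $19$ outside its kernel, is obtained by the end of Subsection~\ref{hom} from an explicit family of curves. Subsection~\ref{index} is an independent dimension count, which shows that all four families contribute to $I$. Sarkisov links occur only in Lemma~\ref{sameG}, which checks that our $G$ is the group defined in \cite{Zik} and is used nowhere else.

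Zikas also extends his three theorems to smooth cubic threefolds. We do not reprove that extension, as we have not verified that every smooth cubic contains curves leading to a nodal sextic.

\section{Preliminaries}

We work over $\CC$.

\subsection{Models and systems}
A \emph{model} is a smooth projective threefold with a birational map to $\PP^3$. Two models are \emph{equivalent} if the induced map between them is an isomorphism in codimension one. Any two models are dominated by a third.

If $W$ dominates $X$, we write $\Exc(W/X)$ for the set of exceptional prime divisors. It has $\rho(W)-\rho(X)$ elements, and these are exactly the components of the effective divisor $K_{W/X}$. Two models $X,X'$ dominated by $W$ are equivalent if and only if $\Exc(W/X)=\Exc(W/X')$.

A \emph{system} is a linear system on $\PP^3$ of positive dimension without fixed components. We write $M_W$ for the strict transform of a system $M$ on a model $W$, and also for its class. The sum $M+N$ is the system spanned by the sums of a member of $M$ and a member of $N$. It satisfies $(M+N)_W=M_W+N_W$ on every model. The group $\Cr_3(\CC)$ acts compatibly on models, by composition, and on systems, by strict transform. The system of planes is denoted by $\HH$.

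\subsection{The $4n^2$-inequality}
Let $p\colon W\to X$ be a morphism of models, and write $p^*M_X=M_W+F$ with $F$ effective and exceptional. For $n\ge1$, the pair $(X,\frac1nM_X)$ is \emph{canonical} if $nK_{W/X}-F$ is effective for all such $W$.

\begin{theorem}[Iskovskikh--Manin, Pukhlikov; see {\cite[\S\S6--7]{Puk} or \cite[\S3]{Cor00}}]\label{local}
If $(X,\frac1nM_X)$ is not canonical, then either $\mult_\Gamma M_X>n$ for some curve $\Gamma\subset X$, or there is a point $x\in X$ such that $\mult_x(D_1\cdot D_2)>4n^2$ for general $D_1,D_2\in M_X$.
\end{theorem}

This is a local statement about smooth threefolds, proved in \cite{Puk} by counting multiplicities along a chain of blowups.

\section{The construction}

\subsection{The involutions}
Let $C\subset\PP^3$ be a smooth irreducible curve of genus $g$ and degree $d$. Let $X=X_C$ be its blowup, $E$ the exceptional divisor, $H$ the pullback of a plane and $A=-K_X=4H-E$. Then $\Pic X=\ZZ H\oplus\ZZ A$ and
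\[
A^3=62-8d+2g,\qquad e:=A^2\cdot H=16-d,\qquad A\cdot H^2=4.
\]
Suppose that $|A|$ is base point free and $A^3=2$. Riemann--Roch and Kawamata--Viehweg vanishing give $h^0(A)=4$ and $h^1(A)=0$, so $|A|$ defines a morphism $f\colon X\to\PP^3$ of degree two. Let $X\to Z\to\PP^3$ be its Stein factorisation. By the ramification formula, the double cover $Z\to\PP^3$ is branched along a sextic surface $B$.

\begin{definition}\label{admissible}
The curve $C$ is \textbf{admissible} if $|A|$ is base point free, $A^3=2$, and all singular points of $B$ are nodes. We write $\chi_C\in\Cr_3(\CC)$ for the involution induced by the covering involution of $Z$.
\end{definition}

Admissibility is an open condition in the Hilbert scheme, since $h^1(A)=0$ implies that $f$ and $B$ deform with $C$.

For admissible $C$ the threefold $Z$ has only nodes, so its crepant resolution $X\to Z$ is small. Over each node lies one smooth rational curve, whose blowup is the blowup of the node. In particular, $f$ contracts no divisor, and $\chi_C$ acts on $X$ as an isomorphism in codimension one. For $D\in|H|$ we have $D+\chi_C(D)=f^*f_*D\sim eA$. Hence
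\begin{equation}\label{reflection}
\chi_C^*A=A,\qquad\chi_C^*H=eA-H,\qquad\deg\chi_C=4e-1.
\end{equation}

Our basic examples are determinantal; compare the small resolutions in \cite{KS}.

\begin{proposition}\label{example}
Let $N(x)$ be a general $3\times4$ matrix of forms on $\PP^3$ whose rows have degrees $1,1,2$. Its maximal minors define an admissible curve $C$ with $(g,d)=(14,11)$ and $\deg\chi_C=19$. There are uncountably many classes of admissible curves with these invariants.
\end{proposition}

\begin{proof}
As $N$ is general, it has rank $2$ along a smooth curve $C$ and rank $3$ elsewhere, and
\[
X=\{(x,y)\in\PP^3\times\PP^3\mid N(x)y=0\}
\]
is the blowup of $C$. It is a complete intersection of bidegrees $(1,1),(1,1),(2,1)$. The Lefschetz theorem gives $\rho(X)=2$, so $C$ is irreducible. By adjunction $A=\OO_X(0,1)$. Thus $|A|$ is base point free, $A^3=2$ and $e=5$, which gives the stated invariants.

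The fibre of $f$ over $y$ is $\{l_1=l_2=q=0\}$, where $(l_1,l_2,q)=N(\cdot)y$ consists of two linear forms and a quadratic form. So $B$ is the section, by a general $\PP^3$, of the discriminant hypersurface in the projective space of such triples. We describe this hypersurface locally.
\begin{itemize}
\item Where $l_1,l_2$ are independent, its equation is $b^2-4ac$, with $a,b,c$ the coefficients of $q$ on the line $l_1=l_2=0$.
\item Near a triple where $l_1,l_2$ span a line, say with $l_1\ne0$, its equation is the dual form of $q|_{l_1=0}$ evaluated at the three coefficients of $l_2|_{l_1=0}$. This form is non-degenerate if the conic $l_1=q=0$ is smooth.
\end{itemize}
The remaining triples have codimension at least $4$. Hence $B$ has only nodes, by Bertini's theorem.

Finally, admissibility is open, and the Hilbert scheme has dimension at least $4d=44>\dim\PGL_4(\CC)$ at $C$.
\end{proof}

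\begin{lemma}\label{type}
Let $C,C'$ be admissible, and suppose that $\varphi\in\Cr_3(\CC)$ induces an isomorphism in codimension one $X_C\dashrightarrow X_{C'}$. Then $\varphi$ or $\varphi\chi_C$ is a linear map sending $C$ to $C'$.
\end{lemma}

\begin{proof}
We have $\varphi^*A'=A$, hence $\varphi^*H'=\pm H+bA$. By \eqref{reflection}, after composing with $\chi_C$ if necessary, the sign is $+$. If $b>0$, then $4=h^0(H')\ge h^0(H+A)>4$, which is absurd. The same argument for $\varphi^{-1}$ excludes $b<0$. So $\varphi^*H'=H$ and $\varphi^*E'=E$.
\end{proof}

\subsection{Rigidity}

\begin{proposition}\label{rigid}
Let $C$ be admissible, and let $M$ be a system with $M_X\sim nA$. Then $(X,\frac1nM_X)$ is canonical.
\end{proposition}

\begin{proof}
Let $\Lambda=D_1\cdot D_2$ be the intersection cycle of two general members of $M_X$, so that $A\cdot\Lambda=2n^2$. We exclude the possibilities in Theorem~\ref{local}.

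\smallskip\noindent\textbf{Case 1:} \emph{a curve $\gamma$ contracted by $f$.}
Put $\nu=\mult_\gamma M_X$ and blow up $\gamma$. The exceptional divisor is $\Sigma\cong\PP^1\times\PP^1$, with $\Sigma^3=2$. The planes through the node $f(\gamma)$ give a base point free system of class $A-\Sigma$, which restricts to $\OO(1,1)$ on $\Sigma$. The strict transforms of $D_1,D_2$ meet in an effective cycle $\hat\Lambda$, and
\[
0\le(A-\Sigma)\cdot\hat\Lambda=(A-\Sigma)\cdot(nA-\nu\Sigma)^2=2n^2-2\nu^2.
\]
Thus $\nu\le n$. Moreover, the coefficient of $\gamma$ in $\Lambda$ is $\nu^2$ plus the degree over $\gamma$ of the part of $\hat\Lambda$ lying in $\Sigma$. It is therefore at most $\nu^2+(A-\Sigma)\cdot\hat\Lambda\le2n^2$.

\smallskip\noindent\textbf{Case 2:} \emph{a point $x$.}
A general member of $|A|$ through $x$ contains no non-contracted component of $\Lambda$. So these components contribute at most $A\cdot\Lambda=2n^2$ to $\mult_x\Lambda$. At most one contracted curve passes through $x$. It is smooth, and contributes at most $2n^2$ by Case~1. Hence $\mult_x\Lambda\le4n^2$.

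\smallskip\noindent\textbf{Case 3:} \emph{a curve $\Gamma$ not contracted by $f$.}
Suppose that $\mu=\mult_\Gamma M_X>n$. From $\mu^2A\cdot\Gamma\le2n^2$ we get $A\cdot\Gamma=1$, so $\Gamma$ maps isomorphically onto a line $\ell$.

Assume first that $\ell$ contains a smooth point of $B$. The unique point $x$ above it lies on $\Gamma$. Let $\Theta$ be the preimage of a general line tangent to $B$ at $f(x)$. Then $\mult_x\Theta=2$, and no component of $\Theta$ is a base curve of $M_X$. This gives the contradiction $2n=D_1\cdot\Theta\ge2\mu$.

Otherwise $\ell$ meets $B$ only at nodes, say at $k\le3$ of them. Let $S\subset Z$ be the preimage of a general plane through $\ell$. It is a K3 surface whose only singularities are $k$ points of type $A_1$. The preimage of $\ell$ in $S$ is $\Gamma+\Gamma'\sim A$, where $\Gamma'$ is a second smooth rational curve through these $k$ points. Therefore
\[
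\Gamma'^2=-2+\tfrac k2<0,\qquad\Gamma\cdot\Gamma'=1-\Gamma'^2>0.
\]
Push $D_1$ forward to $Z$ and write $D_1|_S=a\Gamma+a'\Gamma'+D$, where $D$ is effective and contains neither curve. Then $a\ge\mu>n$ and $a+a'\le2n$, so $a'<n$. We reach the contradiction
\[
0\le D\cdot\Gamma'=(n-a)\,\Gamma\cdot\Gamma'+(n-a')\,\Gamma'^2<0.\qedhere
\]
\end{proof}

\subsection{Walls}

\begin{definition}
A \textbf{wall} is the equivalence class of a model $\varphi X_C$, with $C$ admissible and $\varphi\in\Cr_3(\CC)$. Its \textbf{type} is the class of $C$ in $I$. We write $w_C$ for the class of $X_C$.

Let $w$ be a wall, represented by $X=\varphi X_C$. We denote by $A_w$ the system given by $|-K_X|$, and we set $\deg_wM=M_X\cdot A^2$. A system $M$ \textbf{lies on} $w$ if $M_X\in\ZZ A$. The wall \textbf{separates} $M$ from $N$ if $M_X$ and $N_X$ lie strictly on opposite sides of the line $\QQ A$ in the plane $\Pic(X)\otimes\QQ$.
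\end{definition}

The type is well defined by Lemma~\ref{type}, and it is invariant under $\Cr_3(\CC)$. The other notions do not depend on the representative either, by the same lemma and \eqref{reflection}. The function $\deg_w$ is additive, and its values are positive integers because $f$ contracts no divisor. If $w$ separates $M$ from $N$, then $aM+bN$ lies on $w$ for some positive integers $a,b$.

We use Proposition~\ref{rigid} only in the following form. Let $M$ lie on $w$, let $2n=\deg_wM$, and let $W$ dominate $X$. Then the divisor $R=nK_{W/X}-F$ satisfies
\begin{equation}\label{NF}
M_W+nK_W\sim R,\qquad R\text{ effective and exceptional over }X.
\end{equation}

\begin{lemma}\label{base}
The system $\HH$ lies on no wall, and $A_w$ lies on no wall other than $w$. The only wall separating $\HH$ from $\chi_C\HH$ is $w_C$.
\end{lemma}

\begin{proof}
Let $M$ lie on a wall represented by $X$, and suppose that $M$ is base point free on a model $V$ with $\rho(V)\le2$. We claim that $V$ is equivalent to $X$. Take $W$ dominating both. The class in \eqref{NF} is the sum of $nK_{W/V}$ and a pullback from $V$, so $R\ge nK_{W/V}$. Hence $\Exc(W/V)\subset\Exc(W/X)$, and counting elements gives equality.

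The claim proves the first sentence, since $\rho(\PP^3)=1$. By \eqref{reflection}, $w_C$ separates $\HH$ from $\chi_C\HH$. Any other such wall separates $A_{w_C}$ from one of these two systems, and after applying $\chi_C$ we may assume that this one is $\HH$. Then some $aA_{w_C}+b\HH$ lies on it. As this system is base point free on $X_C$, we contradict the claim.
\end{proof}

\begin{proposition}\label{key}
If a wall $w'$ separates $A_w$ from a system $Q$, then
\[
\deg_{w'}Q<\deg_wQ.
\]
\end{proposition}

\begin{proof}
Note that $w'\ne w$. Let $W$ dominate representatives $X,X'$ of $w,w'$, and let $A,A'$ be the pullbacks of their anticanonical classes.

Intersecting $A+K_W\sim K_{W/X}$ with $A'^2$ gives
\[
\deg_{w'}A_w-\deg_wA_w=K_{W/X}\cdot A'^2>0.
\]
The inequality is strict because $\Exc(W/X)$ and $\Exc(W/X')$ are different sets of the same size, so that some component of $K_{W/X}$ is a divisor on $X'$.

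Now choose $M=aA_w+bQ$ lying on $w'$, with $a,b>0$. Intersecting the relation \eqref{NF} for $M$ and $w'$ with $A^2$ gives
\[
\deg_wM-\deg_{w'}M=R\cdot A^2\ge0.
\]
The result follows from these two inequalities by additivity.
\end{proof}

\begin{corollary}\label{nested}
If $w'$ separates $A_w$ from $Q$, then $w$ does not separate $A_{w'}$ from $Q$.\qed
\end{corollary}

\section{Consequences}

\subsection{The homomorphism and its section}\label{hom}
Let $P,Q$ be systems lying on no wall, and let $\Sep(P,Q)$ be the set of walls that separate them. For distinct $w,w'\in\Sep(P,Q)$, the wall $w'$ separates $A_w$ from exactly one of $P$ and $Q$, by Lemma~\ref{base}. Likewise $w$ separates $A_{w'}$ from exactly one of them, and by Corollary~\ref{nested} it is the other one. We write $w<w'$ if
\begin{equation}\label{order}
w'\text{ separates }A_w\text{ from }Q\quad\text{and}\quad w\text{ separates }A_{w'}\text{ from }P.
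\end{equation}
Thus exactly one of $w<w'$ and $w'<w$ holds. By Proposition~\ref{key},
\[
w<w'\quad\Longrightarrow\quad\deg_wP<\deg_{w'}P\ \text{ and }\ \deg_wQ>\deg_{w'}Q.
\]
So $<$ is a total order. Since degrees are positive integers, each element has finitely many predecessors and finitely many successors. Hence $\Sep(P,Q)$ is a finite set $\{w_1<\dots<w_k\}$. We define
\[
[P,Q]=w_1\cdots w_k\in\Phi,
\]
where $\Phi$ is the free product of groups of order two with one generator for each wall.

\begin{lemma}\label{cocycle}
If $P_0,P_1,P_2$ lie on no wall, then $[P_0,P_1][P_1,P_2]=[P_0,P_2]$.
\end{lemma}

\begin{proof}
Let $S_i$ be the set of walls separating $P_i$ from the other two systems. Let $u_i$ be their product, in increasing order of $\deg_wP_i$. For $\{i,j,k\}=\{0,1,2\}$ we have $\Sep(P_i,P_j)=S_i\sqcup S_j$.

Suppose that $w'<w$ in $\Sep(P_i,P_j)$, with $w\in S_i$ and $w'\in S_j$. By \eqref{order}, $w$ separates $A_{w'}$ from $P_j$, hence from $P_k$. Also $w'$ separates $A_w$ from $P_i$, hence from $P_k$. This contradicts Corollary~\ref{nested}. So $S_i$ precedes $S_j$, which means that $[P_i,P_j]=u_iu_j^{-1}$.
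\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\theta\colon\Phi\to\freeprod_I\ZZ/2\ZZ$ send each wall to the generator indexed by its type. The systems $\varphi\HH$ lie on no wall by Lemma~\ref{base}, so we may put
\[
\psi(\varphi)=\theta[\HH,\varphi\HH].
\]
The action of $\Cr_3(\CC)$ preserves separation, order and type. By Lemma~\ref{cocycle},
\[
\psi(\varphi\varphi')=\theta[\HH,\varphi\HH]\;\theta[\varphi\HH,\varphi\varphi'\HH]=\psi(\varphi)\psi(\varphi').
\]
Linear maps fix $\HH$, so they lie in the kernel. Lemma~\ref{base} gives $[\HH,\chi_C\HH]=w_C$, so $\psi(\chi_C)$ is the generator indexed by $C$. As the $\chi_{C_i}$ are involutions, sending the $i$-th generator to $\chi_{C_i}$ defines a section. Proposition~\ref{example} provides uncountably many classes with $\deg\chi_C=19$. The assertion about the four families is Proposition~\ref{general} below.
\end{proof}

\subsection{The indexing sets}\label{index}
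Let $(g,d)$ be one of $(2,8)$, $(6,9)$, $(10,10)$, $(14,11)$. Then $g=4d-30$, $A^3=2$ and $5\le e\le8$. In the Hilbert scheme of smooth curves of genus $g$ and degree $d$, let $U$ be the open set where $|A|$ is base point free and $f$ contracts only finitely many curves. It is non-empty by \cite[Theorem~1.1 and Proposition~5.11]{BL}, and the curves of \cite{Zik} are general members of it.

\begin{proposition}\label{general}
The admissible curves form a dense open subset of $U$.
\end{proposition}

\begin{proof}
Every component of $U$ has dimension at least $4d$. We show that the non-admissible curves depend on fewer parameters. For $C\in U$ the resolution $X\to Z$ is small, so $Z$ is terminal and $B$ has isolated singularities.

Let $\Pi$ be a plane such that $B\cap\Pi$ has only simple (ADE) singularities. Its preimage in $Z$ has Du Val singularities, and its minimal resolution is a K3 surface $S$. The surface $f^{-1}(\Pi)$ has trivial dualising sheaf, so it is a crepant partial resolution of that preimage. Thus $S$ maps to $X$, and we pull back $H,A,E$ to $S$.

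\smallskip\noindent\textbf{Step 1:} \emph{the pairs $(C,\Pi)$ with $\rho(S)\ge r$ depend on at most $4d+5-r$ parameters.}
Projective K3 surfaces of Picard rank at least $r$, with two marked classes $H$ and $E$, form countably many families of dimension at most $20-r$ (see \cite{Dol}). A basis of $H^0(S,H)\cong\CC^4$, up to scaling, recovers the quartic through $C$ that corresponds to $\Pi$. A member of $|E|$ on $S$ then recovers $C$, and
\[
h^0(S,E)\le h^0(X,E)+h^1(X,K_X+E)=1+h^1(\OO_E)=1+g.
\]
The total is at most $(20-r)+15+g=4d+5-r$.

\smallskip\noindent\textbf{Step 2:} \emph{if $S$ has $k$ exceptional curves $\gamma_i$ over some point $z\in\Pi$, then $\rho(S)\ge\min(k+2,5)$.}
The classes $A,\gamma_1,\dots,\gamma_k$ are independent. So we may assume that $k\le3$, in which case the singularity is of type $A_k$, and we must show that $H$ is not in their span.

The preimage of a general line of $\Pi$ through $z$ gives an elliptic curve of class $A-\sum\gamma_i$. It is mapped birationally by $|H|$, so its degree is at least $3$. Hence the integers $m_i=H\cdot\gamma_i\ge0$ satisfy $\sum m_i\le e-3$. Suppose that $H$ is in the span, so that $H=\frac e2A+\lambda$ with $\lambda\in\sum\QQ\gamma_i$. For $k\le3$ the entries of the inverse Cartan matrix of $A_k$ are at most $1$. Since $H^2=4$, we get
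\[
\tfrac12e^2-4=-\lambda^2\le\Big(\sum m_i\Big)^2\le(e-3)^2.
\]
This is false for $5\le e\le8$.

\smallskip\noindent\textbf{Step 3:} \emph{choice of planes.}
Let $z$ be a singular point of $B$ that is not a node. Let $b=b_2+b_3+\cdots$ be the equation of $B$ in affine coordinates centred at $z$, so that $Z$ is given by $t^2=b$. Choose $z$ so that the rank of $b_2$ is minimal.

Suppose that the rank is at most $1$, and take a general plane $\Pi$ through $z$. The curve $B\cap\Pi$ is smooth away from $z$, and its singularity at $z$ is not a node. If this singularity were not simple, it would have multiplicity at least $4$, or be a triple point with an infinitely near triple point. As $\Pi$ is general, $b$ would then have order at least $4$, or order at least $6$ for the weights $(2,1,1)$ in coordinates with $b_3=x_1^3$. Giving $t$ the weight $2$ or $3$ respectively, we would obtain a divisor of discrepancy at most $0$ over $Z$ (see \cite[Theorem~4.6]{Rei87}), although $Z$ is terminal. So Step~2 applies with $k\ge2$, and $\rho(S)\ge4$ for a two-dimensional family of planes.

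Suppose that the rank is $2$, and let $\ell$ be the line through $z$ given by the kernel of $b_2$. Then $b_3$ vanishes on $\ell$. Otherwise $Z$ would have the singularity $t^2=x_1x_2+x_3^3$, which has no small resolution \cite{Rei83}. Take a general plane $\Pi$ through $\ell$. Away from the singular points of $B$, the curve $B\cap\Pi$ is smooth or is the union of $\ell$ and a smooth curve, by Bertini's theorem. At the singular points of $B$ on $\ell$ it has multiplicity $2$, by the choice of $z$. So all its singularities are of type $A$, and the one at $z$ is $A_k$ with $k\ge3$. By Step~2, $\rho(S)\ge5$ for a one-dimensional family of planes.

In both cases, Step~1 leaves at most $4d-1$ parameters for $C$.
\end{proof}

\begin{corollary}\label{J}
The set $J$ is uncountable.
\end{corollary}

\begin{proof}
The smooth space curves with $(g,d)=(2,8)$ form an irreducible family of dimension $32$. Its general member $C$ is admissible, and $\OO_C(1)$ is general in $\Pic^8(C)$. The stabiliser of $C$ in $\PGL_4(\CC)$ embeds in $\Aut(C)$ and fixes $\OO_C(1)$. It is trivial, because the finite group $\Aut(C)$ acts faithfully on $\Pic^8(C)$.
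\end{proof}

\subsection{The free product decomposition}
For $j\in J$, write $\chi_j=\chi_{C_j}$ and $w_j=w_{C_j}$. By Lemma~\ref{type}, the stabiliser of $w_j$ is $\{\id,\chi_j\}$. Let $[P,Q]_J$ be obtained from $[P,Q]$ by deleting the walls whose type is not in $J$. These words are reduced, since their letters are distinct, and they still satisfy Lemma~\ref{cocycle}. Put
\[
c(\varphi)=[\HH,\varphi\HH]_J,\qquad G=\{\varphi\in\Cr_3(\CC)\mid c(\varphi)=1\}.
\]
Then $c(\varphi\varphi')=c(\varphi)\cdot\varphi(c(\varphi'))$ and $c(\chi_j)=w_j$. In particular, $G$ is a subgroup containing $\PGL_4(\CC)$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
In view of Corollary~\ref{J}, only the decomposition remains to be proved.

We show by induction on the length of $c(\varphi)$ that $\varphi$ is a product of elements of $G$ and involutions $\chi_j$. Let $w=hw_j$ be the first letter of $c(\varphi)$. Replacing $h$ by $h\chi_j$ if necessary, we may assume that $h\HH$ is on the same side of $w$ as $\HH$. Then
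\[
c(\varphi)=c(h)\cdot w\cdot[h\chi_j\HH,\varphi\HH]_J,
\]
and $w$ occurs in neither outer factor. The right-hand side is therefore reduced, which forces $c(h)=1$. So $h\in G$, and $c(\chi_jh^{-1}\varphi)$ is shorter than $c(\varphi)$.

Next let $\varphi=h_0\chi_{j_1}h_1\cdots\chi_{j_k}h_k$, with $k\ge1$ and $h_i\in G$, where $h_i\ne\id$ whenever $0<i<k$ and $j_i=j_{i+1}$. Then $c(\varphi)$ is the product of the $k$ walls $h_0\chi_{j_1}\cdots h_{i-1}w_{j_i}$. If two consecutive ones were equal, we would have $h_iw_{j_{i+1}}=w_{j_i}$. This gives $j_i=j_{i+1}$ and $h_i\in G\cap\{\id,\chi_{j_i}\}=\{\id\}$, which was excluded. Hence $c(\varphi)\ne1$, and $\varphi\ne\id$.
\end{proof}

The first factor is described differently in \cite{Zik}. It is the group $G'$ generated by the elements that decompose into Sarkisov links none of which equals a $\chi_j$, $j\in J$, up to isomorphisms at the source and target.

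\begin{lemma}\label{sameG}
We have $G=G'$.
\end{lemma}

\begin{proof}
By \cite{Cor95,HM}, every Cremona transformation is a product of links and isomorphisms, so $G'$ and the $\chi_j$ generate $\Cr_3(\CC)$. By Theorem~\ref{thm2}, it suffices to prove $G'\subset G$. In this proof, models may have $\QQ$-factorial terminal singularities.

A link starting from a Mori fibre space $V/Y$ is the two-ray game of a model $T/Y_0$. Here $\rho(T/Y_0)=2$, the divisor $-K_T$ is relatively nef and big, $Y$ maps to $Y_0$, and $T\dashrightarrow V$ is a birational contraction over $Y_0$ (see \cite[\S3]{BLZ}). Let $D,D_0$ be pullbacks of sufficiently ample divisors on $Y,Y_0$. For divisible $k$, the systems $P_V=|k(D-K_V)|$ and $P_T=|k(D_0-K_T)|$ are big and base point free.

Suppose that $M=aP_V+bP_T$, with $a,b\ge0$, lies on a wall represented by $X$. Put $m=k(a+b)$. On a common resolution $W$,
\[
M_W+mK_W\sim ak(D+K_{W/V})+bk(D_0+K_{W/T}).
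\]
This class is effective. It is not big, since its pushforward to $V$ comes from $Y$. Compare it with \eqref{NF}. Intersecting with $A^2$ gives $m\le n$, and $m<n$ would make the class big. So $m=n$, and the exceptional divisor $R$ is the only effective divisor in this class. If $a>0$, it follows that $Y$ is a point and $\Exc(W/V)\subset\Exc(W/X)$, which is impossible as $\rho(V)=1$. So $a=0$, and in the same way $Y_0$ is a point and $T$ is equivalent to $X$. The link is then the involution attached to $X$, up to isomorphisms.

Consequently, for a link other than the $\chi_j$, no wall with type in $J$ separates the systems $P_V$ of its two ends. The same computation with $T/Y_0=V/Y$ shows that no wall separates two choices of $P_V$. For $V=\PP^3$ the system $P_V$ is a multiple of the system of planes, so $G'\subset G$.
\end{proof}

\subsection{Inner and field automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm3}]
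By Theorem~\ref{thm2}, a permutation $\sigma$ of $J$ defines an automorphism of $\Cr_3(\CC)$, of the same order, which fixes $G$ pointwise and sends $\chi_j$ to $\chi_{\sigma(j)}$. There are uncountably many permutations of each order $m\ge2$.

Suppose that this automorphism lies in the group generated by inner and field automorphisms. Then it has the form $\varphi\mapsto h\,b_\tau(\varphi)\,h^{-1}$. Since it fixes $\PGL_4(\CC)$ pointwise, $h$ commutes with $\PGL_4(\QQ)$. In affine coordinates we get $h(x+v)=h(x)+v$ for all $v\in\QQ^3$, hence for all $v\in\CC^3$ by Zariski density. So $h$ is a translation. It also commutes with $x\mapsto2x$, so $h=\id$. Now $b_\tau$ fixes every translation, whence $\tau=\id$ and $\sigma=\id$.
\end{proof}

\end{document}
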